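\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
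\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[K\"unneth formulas for mixed realizations]{K\"unneth formulas for mixed realizations: coherent sheaves, singularity categories, and quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada extended the modified mixed realizations of schemes to all dg categories. By construction, the extensions are only lax monoidal. Over a field of characteristic zero, we prove that they satisfy the K\"unneth formula whenever one factor is the bounded derived category or the singularity category of a scheme of finite type, or the category of perfect complexes on a quotient stack. The other factor is an arbitrary dg category. The main step is to prove Quillen's d\'evissage and localization theorems for every finitary $\bbA^1$-invariant localizing invariant, with no restriction on the singularities. We also prove an algebraic Connes--Thom isomorphism, which removes the stratification hypothesis from Tabuada's computation for differential operators.
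\end{abstract}

\maketitle

\section{K\"unneth formulas}\label{sec:intro}
Fix a field $k$ of characteristic zero and a commutative $\bbQ$-algebra $R$. Dg categories are $k$-linear and are taken up to derived Morita equivalence. By an \emph{invariant} we mean a functor from dg categories to a presentable stable $\infty$-category which preserves filtered colimits, takes exact sequences to cofiber sequences, and inverts the inclusions $\cA\to\cA[s]:=\cA\otimes k[s]$. The universal invariant $U$ is symmetric monoidal. Its target is the category $\Mot(k)$ of noncommutative mixed motives.

There is a fully faithful $\otimes$-functor $\Phi\colon\Mod(\KGL_R)\to\Mot(k;R)$, defined on modules over the motivic $K$-theory spectrum, and it has a right adjoint $\Phi^r$; see \cite[\S6]{Tab}. Put $M^\nc(\cA):=\Phi^r(U(\cA)_R)$. For a mixed realization $H$, Tabuada defines $H^\nc(\cA)$ by applying $H$ to $M^\nc(\cA)$. This is a module over $\oplus_mH(\bbT)^{\otimes m}$, where $\bbT$ is the Tate motive. His main theorem \cite[Thm.~1.2]{Tab} identifies $H^\nc(\perf(X))$ with the modified realization $\mathrm H(X)$ for every $k$-scheme $X$ of finite type.

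Call $H$ \emph{Tannakian} if it is the total cohomology of a sum-preserving triangulated $\otimes$-functor $\mathrm{DM}(k;R)\to\cD(\mathrm{Ind}(\cC))$, with $\cC$ neutral Tannakian, as in \cite[\S2]{Tab}. The Nori, Jannsen, de Rham, Betti, de Rham--Betti, \'etale and Hodge realizations are Tannakian. On schemes they satisfy the K\"unneth formula. On dg categories, since $\Phi^r$ is a right adjoint, one only has a morphism
\begin{equation}\label{eq:kunneth}
M^\nc(\cB)\wedge_{\KGL_R}M^\nc(\cA)\longrightarrow M^\nc(\cB\otimes\cA)\,.
\end{equation}

\begin{definition}
A dg category $\cB$ is \emph{classical} if $U(\cB)$ lies in the localizing subcategory of $\Mot(k)$ generated by the motives of smooth projective $k$-schemes.
\end{definition}

We write $\coh(X)$ for the bounded derived dg category of coherent sheaves on $X$, and $\sing(X)$ for the quotient $\coh(X)/\perf(X)$. A \emph{quotient stack} is a stack $[X/\GL_n]$ with $X$ quasi-affine of finite type. By \cite{Totaro,Gross}, these are the stacks of finite type with affine stabilizers and the resolution property.

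\begin{theorem}[K\"unneth formula]\label{thm:main}
Let $\cB$ be one of the following dg categories:
\begin{itemize}
\item[(a)] $\coh(X)$ or $\sing(X)$, for any $k$-scheme $X$ of finite type;
\item[(b)] $\perf(\cX)$, for a quotient stack or a quasi-compact quasi-separated scheme $\cX$;
\item[(c)] $\perf(\cD_X)$, for a smooth $k$-scheme $X$ of finite type.
\end{itemize}
Then $\cB$ is classical, and \eqref{eq:kunneth} is invertible for every dg category $\cA$. For every Tannakian realization $H$, it induces an isomorphism
\[H^\nc(\cB)\otimes H^\nc(\cA)\simeq H^\nc(\cB\otimes\cA)\qquad\text{in }\Mod(\oplus_mH(\bbT)^{\otimes m})\,.\]
\end{theorem}

In particular, the identification in \cite[Thm.~1.2]{Tab} holds with coefficients:
\[H^\nc(\perf(X)\otimes\cA)\simeq\mathrm H(X)\otimes H^\nc(\cA)\,.\]
No smoothness, properness or connectivity is required of $\cA$. The dg categories in (a) are far from commutative: they involve the $\mathrm{Ext}$-algebras of the residue fields, which grow exponentially outside the complete intersection locus.

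\begin{corollary}[Uniqueness]
A morphism of invariants which is invertible on smooth projective $k$-schemes is invertible on all the dg categories of Theorem~\ref{thm:main}.
\end{corollary}

\begin{remark}[Earlier work]
For $\cB=\perf(X)$ with $X$ smooth, Theorem~\ref{thm:main} follows from the work of Tabuada and Van den Bergh \cite[Thm.~2.1]{Gysin}. Blanc, Robalo, To\"en and Vezzosi \cite{BRTV} constructed a lax monoidal realization over more general bases and applied it to singularity categories. In \cite{TV}, a K\"unneth property of that realization is a hypothesis of the trace formula. Homotopy $K$-theory is nil-invariant on connective algebras \cite{Weibel,LT} and satisfies d\'evissage for abelian categories \cite{Heart}. Tensoring with an arbitrary $\cA$ destroys both connectivity and $t$-structures, so these results do not apply here. The difficulty is real: over the base ring $\bbQ[x]$, the universal invariant is not truncating \cite{Rigidity}.
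\end{remark}

\begin{remark}[What is not proved]
One would like \eqref{eq:kunneth} to be invertible for all pairs $(\cB,\cA)$. We neither prove nor disprove this. For the Betti realization and the pair $(\cA^\op,\cA)$, with $\cA$ smooth and proper, it is a form of Blanc's lattice conjecture \cite{Blanc}. We do not treat positive characteristic.
\end{remark}

\section{Ore extensions and differential operators}
The first ingredient concerns arbitrary dg categories. It is an algebraic counterpart of Connes' Thom isomorphism for crossed products by $\mathbb R$ \cite{Connes}.

\begin{theorem}[Thom isomorphism]\label{thm:thom}
\leavevmode
\begin{itemize}
\item[(i)] Let $G$ be a linear algebraic group acting transitively on $\bbA^1$ by affine transformations, and let $G'$ be the stabilizer of $0$. For every $\perf(BG)$-linear dg category $\cA$, the functor $\cA\to\cA\otimes_{\perf(BG)}\perf(BG')$ is inverted by $U$.
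\item[(ii)] Let $A$ be a dg algebra and $\delta$ a closed derivation of degree zero. The inclusion of $A$ in the Ore extension $A[y;\delta]$ is inverted by $U$.
\end{itemize}
\end{theorem}

\begin{example}[Weyl algebras]\label{ex:weyl}
The Weyl algebra $W_N$ is an iterated Ore extension of $k$. Hence $U(\cA)\simeq U(\cA\otimes W_N)$ for all $\cA$. Compare with Cuntz's computation in bivariant $K$-theory \cite{Cuntz}.
\end{example}

\begin{corollary}[Differential operators]\label{cor:D}
For every smooth $k$-scheme $X$ of finite type, the induction functor $\perf(X)\to\perf(\cD_X)$ is inverted by $U$. Hence $H^\nc(\perf(\cD_X))\simeq\mathrm H(X)$.
\end{corollary}

The last isomorphism was obtained in \cite[Thm.~3.4]{Tab} under the hypothesis that $X$ has a filtration with smooth affine strata.

\section{Quotient stacks}
For a linear algebraic group $G$ and an algebra $B$ in $\cD_{\mathrm{qc}}(BG)$, let $\perf^G(B)$ be the dg category of compact $B$-modules in $\cD_{\mathrm{qc}}(BG)$.

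\begin{theorem}\label{thm:stacks}
For every commutative algebra $B$ in $\cD_{\mathrm{qc}}(B\GL_n)$, the dg category $\perf^{\GL_n}(B)$ is classical.
\end{theorem}

The algebra $B$ may be unbounded in both directions. Taking $B=R\Gamma(X,\cO_X)$ with $X$ quasi-affine gives $\perf([X/\GL_n])$. Thus the stabilizers need not be reductive, and the stack need not be reduced.

\section{Coherent sheaves and singularity categories}
The deepest ingredient extends Quillen's theorems \cite{Quillen} from $G$-theory to all invariants.

\begin{theorem}[D\'evissage and localization]\label{thm:devissage}
Let $X$ be a $k$-scheme of finite type and $Z\subseteq X$ a closed subscheme. Direct image and restriction give a cofiber sequence
\[U(\coh(Z))\longrightarrow U(\coh(X))\longrightarrow U(\coh(X\setminus Z))\,.\]
In particular, $U(\coh(X_{\mathrm{red}}))\simeq U(\coh(X))$.
\end{theorem}

When $X$ and $Z$ are smooth, this is the Gysin triangle of \cite[Thm.~1.9]{Gysin}. That proof rests on the formality of a Koszul dual algebra, which can fail at singular points.

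\begin{example}[$\mathrm{Ext}$-algebras]
Let $\Lambda$ be a finite dimensional commutative local $k$-algebra with residue field $k$. The dg category $\coh(\Lambda)$ is generated by $k$. Therefore
\[KH(\cA\otimes R\mathrm{End}_\Lambda(k))\simeq KH(\cA)\]
for every dg category $\cA$. This is elementary when $\Lambda$ is positively graded. In general there is no grading along which to contract.
\end{example}

\section{Preliminaries}
We work in the $\infty$-category of small idempotent complete stable $k$-linear $\infty$-categories. Quotients and tensor products are idempotent completed. For an algebra or a stack, we often drop $\perf$ inside an invariant.

\subsection{Invariants}\label{sub:inv}
Let $\cS$ be a rigid symmetric monoidal dg category. Tensoring over $\cS$ preserves filtered colimits and exact sequences, and right adjoints of $\cS$-linear functors are $\cS$-linear \cite[\S4]{HSS}. \emph{Invariants over $\cS$} are defined as in \S\ref{sec:intro}, using $\cS$-linear dg categories. If $E$ is an invariant and $\cA$ is $\cS$-linear, then $E(\cA\otimes_\cS-)$ is an invariant over $\cS$. We use two standard properties.
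\begin{itemize}
\item \emph{Additivity.} A cofiber sequence $f'\to f\to f''$ of $\cS$-linear exact functors gives $E(f)=E(f')+E(f'')$.
\item \emph{Homotopy.} The values at $s=0$ and $s=1$ of an $\cS$-linear functor $\cA\to\cB[s]$ have the same image under $E$. Hence $E$ inverts $B_0\to B$ for every $\mathbb N$-graded algebra $B$ in $\mathrm{Ind}(\cS)$. We call this last argument \emph{contraction}.
\end{itemize}

\subsection{Noncommutative motives}\label{sub:mot}
For $Y$ smooth and projective, $U(Y)$ is compact and dualizable, and the spectrum of maps $U(Y)\to U(\cA)$ is $KH(\perf(Y)\otimes\cA)$ \cite{A1}. For $Y$ smooth of finite type, $\perf(Y)$ is classical \cite[Thm.~2.1]{Gysin}.

We need two theorems of Efimov, both stated in \cite[\S1]{Rigidity}.
\begin{itemize}
\item[(E1)] The category of localizing motives over $k$ is rigid, hence dualizable, and $\Mot(k)$ is a smashing localization of it. Consequently, the invariants with values in spectra jointly detect isomorphisms in $\Mot(k)$.
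\item[(E2)] Let $U_{\mathrm{loc}}$ be the universal finitary localizing invariant over the sphere spectrum $\bbS$. For a connective ring spectrum $A$, the spectrum of maps from the reduced motive $\widetilde U_{\mathrm{loc}}(\bbS[s])$ to $U_{\mathrm{loc}}(A)$ is $\mathrm{TR}(A)$.
\end{itemize}

\subsection{Equivariant perfect complexes}\label{sub:stacks}
Let a linear algebraic group $G$ act on a quasi-projective scheme $X$ with a linearized ample line bundle, and let $Z\subseteq X$ be closed and invariant. By \cite{HR}, there is an exact sequence
\[\perf_Z([X/G])\longrightarrow\perf([X/G])\longrightarrow\perf([(X\setminus Z)/G])\,.\]
Its first term depends only on an invariant open neighborhood of $Z$. Hence invariants satisfy Mayer--Vietoris for invariant open covers. If $X$ is affine, $G$ is a split torus, and $Z$ is cut out by homogeneous elements, the first term is generated by the character twists of their Koszul complex.

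\section{Proof of Theorem \ref{thm:main}}
We deduce the theorem from the results of \S\S2--4, whose proofs do not use it.

Quotient stacks and affine schemes are classical by Theorem~\ref{thm:stacks}. Quasi-compact quasi-separated schemes follow by Mayer--Vietoris \cite{TT}. Case (c) is classical by Corollary~\ref{cor:D}. For $\coh(X)$, Theorem~\ref{thm:devissage} lets us assume that $X$ is reduced. We then apply it with $Z$ the singular locus and use Noetherian induction. Finally, $U(\sing(X))$ is the cofiber of $U(\perf(X))\to U(\coh(X))$. Thus $\cB$ is classical in all cases.

By \cite[\S6]{Tab}, the category $\Mod(\KGL_R)$ has compact dualizable generators which $\Phi$ sends to the compact objects $U(Y)_R$, with $Y$ smooth and projective. Moreover, $\Phi$ preserves sums. Hence $\Phi^r$ preserves sums, and $U(\cB)_R\simeq\Phi(M)$ for some $M$. Under $M\simeq\Phi^r\Phi(M)$, the morphism \eqref{eq:kunneth} becomes the projection map
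\[M\wedge_{\KGL_R}\Phi^r(N)\longrightarrow\Phi^r(\Phi(M)\otimes N)\,,\qquad N=U(\cA)_R\,.\]
This map is invertible for dualizable $M$, by adjunction. Both sides are exact and preserve sums in $M$, so it is invertible for all $M$.

Let $H$ be Tannakian, and let $h\colon\Mod(\KGL_R)\to\Mod(\oplus_mH(\bbT)^{\otimes m})$ be the induced functor, so that $H^\nc=h\circ M^\nc$. It is homological, lax monoidal, and preserves sums. The tensor product of its target is exact. The map $h(M)\otimes h(M')\to h(M\wedge_{\KGL_R}M')$ is invertible when $M$ is the free module on an object of $\mathrm{DM}(k;R)$. These modules generate, so the map is always invertible. \qed

\section{Proof of Theorem \ref{thm:thom}}
Put $\cS=\perf(BG)$ and $\cS'=\perf(BG')$.

\begin{lemma}\label{lem:split}
For every invariant $F$ over $\cS$, the map $F(\cS)\to F(\cS')$ has a left inverse.
\end{lemma}

\begin{proof}
Let $\pi\colon\cP=[\bbP^1/G]\to BG$ be the projection and $D\subset\cP$ the section at infinity. Since $\cP\setminus D=BG'$, we have a cofiber sequence
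\begin{equation}\label{eq:P1}
F(\perf_D(\cP))\longrightarrow F(\perf(\cP))\longrightarrow F(\cS')\,.
\end{equation}
The line bundle $\cL=\cO(-D)\otimes\pi^*(\cO(D)|_D)$ has degree $-1$ on $\bbP^1$ and is equivariantly trivial on $D$. Consider the $\cS$-linear functors $\alpha=\pi_*$ and $\beta=\pi_*(\cL\otimes-)$ from $\perf(\cP)$ to $\cS$. We have $\alpha\pi^*\simeq\id$ and $\beta\pi^*\simeq0$. It suffices to show that $F(\alpha)$ and $F(\beta)$ agree on the first term of \eqref{eq:P1}. Their difference then factors through $F(\cS')$ and gives the left inverse.

Let $z$ be the coordinate at infinity. Choose a generator of $\cL$ on the formal neighborhood of $\infty$ which is invariant modulo $z$. The action of $G$ on it is given by a cocycle $c\in1+z\,\cO(G)[[z]]$. Since $k$ has characteristic zero,
\[c^s:=\exp(s\log c)\in1+z\,\cO(G)[s][[z]]\]
is again a cocycle. On the equivariant sheaf $\cK_0=\cO(*D)/\cO=k[z^{\pm1}]/k[z]$, the function $z$ is locally nilpotent. We can therefore twist the action on $\cK_0\otimes k[s]$ by $c^s$. This gives a quasi-coherent sheaf $\cK$ on $\cP\times\bbA^1$, flat over $\bbA^1$, whose fibers at $0$ and $1$ are $\cK_0$ and $\cL\otimes\cK_0$.

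For $M\in\perf_D(\cP)$, put $\theta(M)=(\pi\times\id)_*(M\otimes\cK)[-1]$. The category $\perf_D(\cP)$ is generated by the finite dimensional representations $V$ of $G$ placed on $D$, and for these $\theta(V)\simeq V\otimes k[s]$. So $\theta$ is an $\cS$-linear functor $\perf_D(\cP)\to\cS[s]$. Since $M\otimes\cO(*D)=0$, we have $M\otimes\cK_0\simeq M[1]$, naturally in $M$. Hence $\theta$ is a homotopy between the restrictions of $\alpha$ and $\beta$.
\end{proof}

We prove (i). Let $F=U(\cA\otimes_\cS-)$, and consider the following invariant over $\cS$:
\[F'(-)=\cofib\big(F(-)\to F(-\otimes_\cS\cS')\big)\,.\]
The morphism $BG'\to BG$ is affine with fiber $\bbA^1$. Hence $\cS'\otimes_\cS\cS'=\perf^{G'}(k[y])$, where $G'$ acts linearly on $y$. By contraction, $F'(\cS')=0$. Lemma~\ref{lem:split} then gives $F'(\cS)=0$, which is (i).

For (ii), let $\bbG_a$ act on $A'=A[y;\delta]$ by translating $y$. The trivial representation generates $\perf(B\bbG_a)$, so $A'$ generates $\perf^{\bbG_a}(A')$. As a representation, $A'$ is $A\otimes\cO(\bbG_a)$. The endomorphism algebra of this generator is therefore $R\Gamma(\bbG_a,A')\simeq A$. Under $\perf^{\bbG_a}(A')\simeq\perf(A)$, forgetting the action becomes extension of scalars along $A\to A'$. Now apply (i) with $G=\bbG_a$. \qed

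\begin{proof}[Proof of Corollary \ref{cor:D}]
On an affine open with \'etale coordinates, $\cD$ is obtained from $\cO$ by successively adjoining $\partial_1,\dots,\partial_d$, and each step is an Ore extension. So the claim holds there. Restriction of coherent $\cD$-modules to an open subset is a localization, and its kernel depends only on a neighborhood of the complement. Hence both sides satisfy Mayer--Vietoris. We conclude by induction on the size of a cover, first for separated $X$ and then in general.
\end{proof}

\section{Proof of Theorem \ref{thm:stacks}}
Let $E$ be the composite of $U$ with the quotient of $\Mot(k)$ by the localizing subcategory generated by the smooth projective schemes. It vanishes on all smooth schemes of finite type. We must show that $E(\perf^{\GL_n}(B))=0$.

\subsection{Reduction to a torus}
Let $P=T\ltimes N\subseteq\GL_n$ be the standard Borel subgroup. The restriction $\perf(B\GL_n)\to\perf(BP)$ has the $\perf(B\GL_n)$-linear left inverse $R\Gamma(\GL_n/P,-)$. So $E(\perf^{\GL_n}(B))$ is a retract of $E(\perf^P(B))$.

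Choose subgroups $1=N_0\subset\dots\subset N_m=N$, normal in $P$, with successive quotients $\bbG_a$. Theorem~\ref{thm:thom}(i) applies to each pair $TN_i\subset TN_{i+1}$. Hence $E(\perf^P(B))\simeq E(\perf^T(B))$.

A commutative algebra in $\cD_{\mathrm{qc}}(BT)$ is represented by a commutative dg algebra with an additional grading, the \emph{weight}, by the characters of $T$. We write $E^T(B)=E(\perf^T(B))$ and $E^T(Z)=E([Z/T])$.

\subsection{Normal crossings}
\begin{lemma}\label{lem:model}
Let $S$ be a smooth affine $T$-variety with $E^T(S)=0$, and let $T$ act diagonally on $\bbA^r$. Let $Q$ be either $\bbA^r$ or the zero scheme of a monomial. Then $E$ vanishes on $\perf_{S\times0}([(S\times Q)/T])$.
\end{lemma}

\begin{proof}
By contraction, $E^T(S\times Q)=0$. Suppose first that $Q=\bbA^1$. Computing the endomorphisms of the Koszul complex identifies the category with supports with $\perf^T(\cO(S)[\xi])$, where $\xi$ is an exterior variable. By contraction, $E$ vanishes on it. Hence $E^T(S\times\bbG_m)=0$, whatever the weight of the coordinate.

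In general, the complement of $S\times0$ is covered by the opens $\{x_i\neq0\}$. Each nonempty intersection of these has the form $(S\times\bbG_m^a)\times Q'$, with $Q'$ of the same kind as $Q$. By the above, $E^T$ vanishes on it. Conclude by Mayer--Vietoris and localization.
\end{proof}

\begin{lemma}\label{lem:snc}
Let $Y$ be a smooth quasi-projective $T$-variety. Let $Z$ be either $Y$ or an invariant effective divisor whose support has simple normal crossings. Then $E^T(Z)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq Z$ be minimal among the invariant closed subsets with $E^T(Z\setminus\Sigma)=0$, and suppose that $\Sigma\neq\emptyset$. By Sumihiro's theorem \cite{Sumihiro}, there is an invariant affine open $\Spec(O)\subseteq Y$ which meets $\Sigma$ in a smooth irreducible subvariety $S$. After inverting finitely many homogeneous elements which are nonzero on $S$, we may assume the following.
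\begin{itemize}
\item The ideal $I$ of $S$ is generated by a regular sequence of homogeneous elements $x_1,\dots,x_r$.
\item If $Z$ is a divisor, it is defined in $\Spec(O)$ by a monomial $\mu$ in the $x_i$. To arrange this, remove the components of $Z$ not containing $S$, and include equations of the others among the $x_i$.
\item $\cO(S)=\cO(S)^T[u_1^{\pm1},\dots,u_e^{\pm1}]$, where the $u_i$ have linearly independent weights. This holds once a finite set of homogeneous generators is inverted.
\end{itemize}
By the last condition, $\perf^T(\cO(S))$ is a direct sum of copies of $\perf(\cO(S)^T)$, and $\cO(S)^T$ is smooth. So $E^T(S)=0$.

Let $\widehat O$ be the $I$-adic completion of $O$, formed weight by weight. Lift $\cO(S)^T$ by formal smoothness, and lift the $u_i$ to homogeneous units. This identifies $\widehat O$ with the weightwise completion of $\cO(S)[x_1,\dots,x_r]$. The maps
\[O\longrightarrow\widehat O\longleftarrow\cO(S)[x_1,\dots,x_r]\]
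induce quasi-isomorphisms on the Koszul complexes of $(x_1,\dots,x_r)$. The same holds after dividing all three rings by the nonzerodivisor $\mu$. Hence these maps induce equivalences between the thick subcategories generated by the twists of the Koszul complexes.

By \S\ref{sub:stacks} and Lemma~\ref{lem:model}, $E$ vanishes on the equivariant perfect complexes on $Z\cap\Spec(O)$ supported on $S$. By localization, $E^T$ vanishes on $(Z\setminus\Sigma)\cup S$. This contradicts the minimality of $\Sigma$.
\end{proof}

\subsection{Induction on the number of cells}
Let $t$ be a variable of cohomological degree $2$ and weight zero. The kernel of $\perf(k[t])\to\perf(k[t^{\pm1}])$ is generated by the cone of $t$, whose endomorphism algebra is exterior on one generator. By contraction, this kernel and $\perf(k[t])$ both have motive $U(k)$. By additivity, the map between them is $1-1=0$. Hence
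\begin{equation}\label{eq:periodic}
U(\cA\otimes k[t^{\pm1}])\simeq U(\cA)\oplus U(\cA)[1]\qquad\text{for all }\cA\,.
\end{equation}

Let $Y=\Spec(O)$ be a smooth affine $T$-scheme of finite type. An \emph{$n$-cell algebra over $Y$} is a weight-graded commutative dg algebra
\[C=O[t^{\pm1}][x_1,\dots,x_n]\,,\qquad d(O[t^{\pm1}])=0\,,\qquad dx_i\in O[t^{\pm1}][x_1,\dots,x_{i-1}]\,,\]
which is free graded-commutative on homogeneous generators $x_i$. Multiplying the $x_i$ by powers of $t$, we may assume that each has cohomological degree $0$ or $-1$.

Up to quasi-isomorphism, $B$ is a filtered colimit of finitely generated semi-free algebras. By \eqref{eq:periodic}, the following proposition completes the proof of Theorem~\ref{thm:stacks}.

\begin{proposition}
We have $E^T(C)=0$ for every $n$-cell algebra $C$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $Y$ at once. We may take $Y$ connected. For $n=0$, use Lemma~\ref{lem:snc} and \eqref{eq:periodic}. Let $n\geq1$.

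We will use the following construction. Given a nonzero invariant ideal of $O$, functorial principalization \cite[Thm.~3.35 and Prop.~3.9.1]{Kollar} provides an equivariant composite $p\colon Y'\to Y$ of blow-ups in smooth centers, such that the ideal pulls back to that of a divisor with simple normal crossings support. For an invariant open $V\subseteq Y'$, put
\[E_C(V)=E\big(\perf([V/T])\otimes_{\perf([Y/T])}\perf^T(C)\big)\,.\]
The functor $E_C$ satisfies Mayer--Vietoris, and $E_C(V)=E^T(\cO(V)\otimes_OC)$ for $V$ affine. Since $p_*$ is a $\perf([Y/T])$-linear left inverse of $p^*$, the object $E^T(C)$ is a retract of $E_C(Y')$.

\smallskip\noindent\emph{Case 1: $x_1$ is even.} Then $dx_1=0$ for parity reasons. So $C$ is an $(n-1)$-cell algebra over $\Spec(O[x_1])$.

\smallskip\noindent\emph{Case 2: $x_1$ is odd and $dx_1=0$.} Put $\eta=tx_1$, of degree $1$. Let $G=T\ltimes\bbG_a$, with the action chosen so that $H^1(\bbG_a,k)$ has the weight of $\eta$. In characteristic zero, $R\Gamma(\bbG_a,k)$ is the free commutative algebra $k[\eta]$. The characters of $T$ generate $\cD_{\mathrm{qc}}(BG)$. Hence there is a symmetric monoidal equivalence $\perf(BG)\simeq\perf^T(k[\eta])$, under which restriction to $T$ is base change along $k[\eta]\to k$.

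The dg category $\perf^T(C)$ is linear over $\perf^T(k[\eta])$, and $C$ is semi-free over $k[\eta]$. Theorem~\ref{thm:thom}(i) therefore gives $E^T(C)\simeq E^T(C/(x_1))$. The quotient is an $(n-1)$-cell algebra.

\smallskip
In the remaining cases, $x_1$ is odd and $f=dx_1$ is a nonzero element of $O$.

\smallskip\noindent\emph{Case 3: $n=1$.} Principalize $(f)$, and let $Z$ be the divisor of $p^*f$. Then $E_C(Y')=E(\perf([Z/T])\otimes k[t^{\pm1}])$. This vanishes by Lemma~\ref{lem:snc} and \eqref{eq:periodic}.

\smallskip\noindent\emph{Case 4: $x_2$ is even.} Then $dx_2=atx_1$ with $a\in O$. The equation $d^2x_2=0$ gives $af=0$, so $a=0$. Thus $C$ is an $(n-1)$-cell algebra over $\Spec(O[x_2])$.

\smallskip\noindent\emph{Case 5: $x_2$ is odd.} Then $g=dx_2$ lies in $O$. Principalize $(f,g)$. The loci where $f$, respectively $g$, generates this ideal are invariant opens covering $Y'$. Refine them to a finite cover by invariant affine opens. Let $V$ be an intersection of members of this cover; it is again affine. On $V$ we have $g=hf$ or $f=hg$, with $h$ homogeneous. Accordingly, $x_2-hx_1$ or $x_1-hx_2$ is a cycle in $\cO(V)\otimes_OC$, and it can be taken as the first generator. By Case 2, $E_C(V)=0$. Mayer--Vietoris gives $E_C(Y')=0$.
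\end{proof}

\section{Proof of Theorem \ref{thm:devissage}}
The essential case is that of a point.

\begin{proposition}\label{prop:artin}
Let $(\Lambda,\fm)$ be a finite dimensional commutative local $k$-algebra with residue field $k$. The direct image $\iota\colon\perf(k)\to\coh(\Lambda)$ is inverted by $U$.
\end{proposition}

We approximate $\Lambda$ by smooth dg algebras $B_j$. Theorem~\ref{thm:stacks} will show that each restriction functor from $\Lambda$-modules to $B_j$-modules is homotopically trivial, but by a homotopy whose complexity depends on $j$. Tensoring with a Weyl algebra replaces that homotopy by a relation in $K_0$ of fixed shape. We can then let $j$ tend to infinity.

\subsection{Weyl algebras and homotopy $K$-theory}
\begin{lemma}\label{lem:weyl}
Let $\cA$ be a dg category. If $a\in K_0(\cA)$ vanishes in $KH_0(\cA)$, then it vanishes in $K_0(\cA\otimes W_N)$ for some $N$.
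\end{lemma}

\begin{proof}
Let $A=\bbQ\langle x,\partial\rangle[s]$ be the first Weyl algebra over $\bbQ[s]$. Since $[\partial,x^{i+1}\partial^j]=(i+1)x^i\partial^j$, we have $A=[A,A]$. For a $\bbQ$-algebra, $\mathrm{TR}(A)\simeq\prod_{n\geq1}\mathrm{THH}(A)^{hC_n}$. Hence $\pi_0\mathrm{TR}(A)=\prod_nA/[A,A]=0$. By (E2), the map $\widetilde U_{\mathrm{loc}}(\bbS[s])\to U_{\mathrm{loc}}(A)$ is null.

Apply the finitary localizing invariant $K(\cB\otimes_\bbS-)$, for any dg category $\cB$. We find that $NK(\cB)\to NK(\cB\otimes W_1)$ is null. Put $W_\infty=\colim_NW_N$. Then $NK(\cB\otimes W_\infty)=0$ for all $\cB$, and so $K(\cA\otimes W_\infty)\simeq KH(\cA\otimes W_\infty)$. Therefore $a$ vanishes in $K_0(\cA\otimes W_\infty)=\colim_NK_0(\cA\otimes W_N)$.
\end{proof}

Together with Example~\ref{ex:weyl}, this proof shows that $KH(\cA)\simeq K(\cA\otimes W_\infty)$.

\subsection{Reduced products}
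For a sequence of dg categories $(\cA_j)_{j\geq1}$, put $\cA_\infty=\colim_m\prod_{j\geq m}\cA_j$. The proof of the next lemma cuts the cohomological degrees into blocks, in the manner of controlled algebra; compare \cite{Carlsson}.

\begin{lemma}\label{lem:product}
Let $\phi_j\colon\cA_j\to\cB_j$ be $t$-exact functors between dg categories with bounded $t$-structures. Assume that $\phi_j$ restricts to an equivalence between the $\infty$-categories of objects with cohomology in degrees $[-2j,0]$. Then every invariant $E$ inverts $\phi\colon\cA_\infty\to\cB_\infty$.
\end{lemma}

\begin{proof}
Let $\cA'\subseteq\cA_\infty$ consist of the sequences $(X_j)$ for which there is a constant $c$ such that $H^i(X_j)=0$ whenever $\mathrm{dist}(i,2j\bbZ)>c$. This is a thick subcategory. Put $\cA''=\cA_\infty/\cA'$, and define $\cB'$ and $\cB''$ in the same way. It suffices to show that $E$ inverts $\cA'\to\cB'$ and $\cA''\to\cB''$.

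For each $j$, we choose \emph{cuts} $a_r$, for $r\in\bbZ$. To treat the subcategories we take $a_r=2jr+j$, and to treat the quotients we take $a_r=2jr$. On $\cA_j$ and on $\cB_j$, define
\begin{gather*}
\gr_r=\tau_{>a_{r-1}}\tau_{\leq a_r}\,,\qquad\gr^-=\bigoplus_{r\leq0}\gr_r\,,\qquad\gr^+=\bigoplus_{r>0}\gr_r\,,\\
P=\bigoplus_{r<0}\tau_{\leq a_r}\,,\qquad Q=\bigoplus_{r>0}\tau_{>a_r}\,.
\end{gather*}
These sums are finite on each object. The truncation triangles give cofiber sequences of functors
\begin{equation}\label{eq:three}
\begin{gathered}
\tau_{\leq a_0}\to\id\to\tau_{>a_0}\,,\\
P\to P\oplus\tau_{\leq a_0}\to\gr^-\,,\qquad\gr^+\to\tau_{>a_0}\oplus Q\to Q\,.
\end{gathered}
\end{equation}
By hypothesis, we can also define $\psi_j=\bigoplus_r\phi_j^{-1}\gr_r\colon\cB_j\to\cA_j$. Both $\psi_j\phi_j$ and $\phi_j\psi_j$ are isomorphic to $\gr^-\oplus\gr^+$.

Let $F$ be $\psi_j$ or any functor occurring in \eqref{eq:three}. It preserves zero and has two further properties.
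\begin{itemize}
\item[(1)] $H^i(FX)$ is naturally a finite sum of copies of $H^i(X)$, where the hearts are identified through $\phi_j$.
\item[(2)] For a cofiber sequence $X\to Y\to Z$, the map $\cofib(FX\to FY)\to FZ$ is an isomorphism on $H^i$ whenever $i$ is at distance greater than $1$ from all cuts.
\end{itemize}
For truncations, (2) follows from the five lemma. For $\psi_j$, it can be checked after applying $\phi_j$.

Now let $j$ vary. By (1), the resulting functors preserve the subcategories $\cA'$ and $\cB'$. For $j\gg0$, an object of these subcategories has no cohomology near the cuts $2jr+j$. So, with the first choice of cuts, the functors are exact on the subcategories by (2).

By (1) again, the functors preserve the morphisms whose cones lie in $\cA'$ or $\cB'$. Hence they descend to the Verdier quotients. Every cofiber sequence in a Verdier quotient lifts, up to isomorphism. So, with the second choice of cuts, the descended functors are exact by (2). They then extend to the idempotent completions.

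All these constructions commute coherently with tensoring by finite dimensional vector spaces. Since $\perf(k)$ is the stable envelope of the category of such spaces, the exact functors and the transformations \eqref{eq:three} are $k$-linear. In both cases, additivity applied to \eqref{eq:three} gives
\[E(\gr^-\oplus\gr^+)=E(\tau_{\leq a_0})+E(\tau_{>a_0})=\id\,.\]
Hence $E(\psi)$ is inverse to $E(\phi)$, both on the subcategories and on the quotients.
\end{proof}

\subsection{Proof of Proposition \ref{prop:artin}}
Write $\cC=\coh(\Lambda)$, and let $\pi\colon\cC\to\perf(k)$ be the forgetful functor. Then $\pi\iota\simeq\id$. By (E1), it suffices to show that $E(\iota\pi)$ is the identity on $\pi_*E(\cC)$ for every invariant $E$ with values in spectra.

\smallskip\noindent\emph{Step 1: smooth approximations.}
The cobar construction of the bar construction of $\Lambda$ is a semi-free associative resolution of $\Lambda$. It has generators $\fm^{\otimes n}$ in degree $1-n$, for $n\geq1$. Let $B_j$ be the dg subalgebra generated by those with $n\leq2j+2$. It is semi-free and finitely generated, hence smooth. Moreover, $H^0(B_j)=\Lambda$ and $H^{-i}(B_j)=0$ for $1\leq i\leq2j$. Let $\cC_j$ be the thick subcategory of left $B_j$-modules generated by $k$.

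Let $W$ be a Weyl algebra; recall that $W\simeq W^\op$. Then $\cC_j\otimes W$ is the thick subcategory of $\cD(B_j\otimes W)$ generated by $k\otimes W$. It consists exactly of the modules whose total cohomology is finitely generated over $W$. Indeed, $W$ is Noetherian of finite global dimension, and a finitely generated $\Lambda\otimes W$-module has a finite filtration whose quotients are killed by $\fm$. Thus $\cC_j\otimes W$ has a bounded $t$-structure, and so does $\cC\otimes W$.

A module with cohomology in degrees $[-2j,0]$ over a connective algebra is the same thing as such a module over the truncation $\tau_{\geq-2j}$ of the algebra. Hence, for any sequence of integers $N_j$, the restriction functors
\[\phi_j\colon\cA_j:=\cC\otimes W_{N_j}\longrightarrow\cB_j:=\cC_j\otimes W_{N_j}\]
satisfy the hypotheses of Lemma~\ref{lem:product}.

\smallskip\noindent\emph{Step 2: the kernel of restriction.}
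Identify $\cC_j\otimes\Lambda$ with the thick subcategory of $B_j$-$\Lambda$-bimodules generated by $w'_j:=k\otimes\Lambda$. We claim that it contains the bimodule $w_j:=\Lambda$. This is an instance of the nuclearity of proper categories \cite{Rigidity}, and we give a direct argument.

Truncating the bar resolution gives, for each $m$, a cofiber sequence of $\Lambda$-bimodules $P_m\to\Lambda\to\Omega_m[m]$. Here $P_m$ is a finite complex of finitely generated free bimodules and $\Omega_m$ lies in degree zero. Note that $P_m$ belongs to $\cC_j\otimes\Lambda$. Since $B_j$ is smooth, $w_j$ is a perfect $B_j\otimes\Lambda^\op$-module. So there is an $m$ with $\Hom(w_j,\Omega[m])=0$ for all bimodules $\Omega$ in degree zero. For this $m$, the bimodule $w_j$ is a retract of $P_m$, which proves the claim.

\smallskip\noindent\emph{Step 3: a relation in $K_0$.}
By Theorem~\ref{thm:stacks}, $\Lambda$ is classical. The map $U(\Lambda)\to U(k)$ induces $KH(Y\times\Spec\Lambda)\to KH(Y)$ on maps out of $U(Y)$, for $Y$ smooth and projective. This is an equivalence by nil-invariance \cite{Weibel}. Hence $U(\Lambda)\simeq U(k)$, and so
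\[-\otimes_\Lambda k\colon KH(\cC_j\otimes\Lambda)\xrightarrow{\ \simeq\ }KH(\cC_j)\,.\]
Both $w_j$ and $w_j'$ are sent to $k$, so their classes in $KH_0$ agree. By Lemma~\ref{lem:weyl}, we can choose $N_j$ such that $a_j=w_j\otimes W_{N_j}$ and $a'_j=w'_j\otimes W_{N_j}$ have the same class in $K_0(\cB_j\otimes\Lambda)$.

By the definition of $K_0$, there are cofiber sequences $u_j\to v_j\to x_j$ and $u'_j\to v'_j\to x'_j$ in $\cB_j\otimes\Lambda$, together with an isomorphism
\begin{equation}\label{eq:relation}
a_j\oplus u_j\oplus x_j\oplus v'_j\;\simeq\;a'_j\oplus u'_j\oplus x'_j\oplus v_j\,.
\end{equation}

\smallskip\noindent\emph{Step 4: passing to the limit.}
Every object $b\in\cB_j\otimes\Lambda$ defines an exact functor $b\otimes_\Lambda-\colon\cC\to\cB_j$, as one checks on the generator. Let $\Delta\colon\cC\to\cA_\infty$ be the functor $V\mapsto(V\otimes W_{N_j})_j$. The sequences $(a_j)$ and $(a'_j)$ define the functors $\phi\Delta$ and $\phi\Delta\iota\pi$ from $\cC$ to $\cB_\infty$.

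The relation \eqref{eq:relation} has the same shape for all $j$. The data of Step 3 therefore assemble into two cofiber sequences and one isomorphism of exact functors $\cC\to\cB_\infty$. Additivity gives $E(\phi\Delta)=E(\phi\Delta\iota\pi)$. By Lemma~\ref{lem:product},
\[E(\Delta)=E(\Delta)\circ E(\iota\pi)\,.\]

It remains to see that $E(\Delta)$ is injective on homotopy groups. It is the colimit over $m$ of the maps $E(\cC)\to E(\prod_{j\geq m}\cA_j)$. Each of these is split injective, because its composite with the projection to $E(\cC\otimes W_{N_m})$ is invertible by Example~\ref{ex:weyl}. A filtered colimit of injections is injective. \qed

\subsection{Conclusion of the proof}
For a point $x$ of a scheme $X$ of finite type, let $\coh_x(X)$ be the dg category of bounded complexes of $\cO_{X,x}$-modules with cohomology of finite length. By the Artin--Rees lemma, it is the bounded derived category of the modules of finite length; see \cite[\S1.15]{Keller}. Hence
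\[\coh_x(X)\simeq\colim_n\,\coh(\cO_{X,x}/\fm_x^n)\,.\]
Each ring $\cO_{X,x}/\fm_x^n$ has a coefficient field which contains $k$. The restriction of $U$ to $\kappa(x)$-linear dg categories is an invariant over the residue field $\kappa(x)$. Proposition~\ref{prop:artin}, applied over $\kappa(x)$, therefore shows that direct image gives an isomorphism
\begin{equation}\label{eq:point}
U(\kappa(x))\xrightarrow{\ \simeq\ }U(\coh_x(X))\,.
\end{equation}

Let $\coh_Z(X)$ be the kernel of the localization $\coh(X)\to\coh(X\setminus Z)$. Filter $\coh(Z)$ and $\coh_Z(X)$ by the dimension of the support. These filtrations are finite. On the $d$-th graded pieces, direct image induces
\[\bigoplus_x\coh_x(Z)\longrightarrow\bigoplus_x\coh_x(X)\,,\]
where $x$ runs over the points of $Z$ of dimension $d$. By \eqref{eq:point}, for $Z$ and for $X$, this functor is inverted by $U$. Hence $U(\coh(Z))\simeq U(\coh_Z(X))$, which proves Theorem~\ref{thm:devissage}. \qed

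\begin{thebibliography}{00}

\bibitem{Blanc} A.~Blanc, {\em Topological $K$-theory of complex noncommutative spaces}. Compos. Math. {\bf 152} (2016), 489--555.

\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi, {\em Motivic realizations of singularity categories and vanishing cycles}. J. \'Ec. polytech. Math. {\bf 5} (2018), 651--747.

\bibitem{Carlsson} G.~Carlsson, {\em On the algebraic $K$-theory of infinite product categories}. $K$-Theory {\bf 9} (1995), 305--322.

\bibitem{Connes} A.~Connes, {\em An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\mathbb R$}. Adv. Math. {\bf 39} (1981), 31--55.

\bibitem{Cuntz} J.~Cuntz, {\em Bivariant $K$-theory and the Weyl algebra}. $K$-Theory {\bf 35} (2005), 93--137.

\bibitem{Rigidity} A.~I.~Efimov, {\em Rigidity of the category of localizing motives}. arXiv:2510.17010.

\bibitem{Heart} A.~I.~Efimov, {\em Theorem of the heart for Weibel's homotopy $K$-theory}. arXiv:2603.08653.

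\bibitem{Gross} P.~Gross, {\em Tensor generators on schemes and stacks}. Algebr. Geom. {\bf 4} (2017), 501--522.

\bibitem{HR} J.~Hall and D.~Rydh, {\em Perfect complexes on algebraic stacks}. Compos. Math. {\bf 153} (2017), 2318--2367.

\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, {\em Higher traces, noncommutative motives, and the categorified Chern character}. Adv. Math. {\bf 309} (2017), 97--154.

\bibitem{Keller} B.~Keller, {\em On the cyclic homology of exact categories}. J. Pure Appl. Algebra {\bf 136} (1999), 1--56.

\bibitem{Kollar} J.~Koll\'ar, {\em Lectures on resolution of singularities}. Ann. of Math. Stud. {\bf 166}, Princeton University Press, 2007.

\bibitem{LT} M.~Land and G.~Tamme, {\em On the $K$-theory of pullbacks}. Ann. of Math. (2) {\bf 190} (2019), 877--930.

\bibitem{Quillen} D.~Quillen, {\em Higher algebraic $K$-theory I}. Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

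\bibitem{Sumihiro} H.~Sumihiro, {\em Equivariant completion, I and II}. J. Math. Kyoto Univ. {\bf 14} (1974), 1--28, and {\bf 15} (1975), 573--605.

\bibitem{A1} G.~Tabuada, {\em $\bbA^1$-homotopy theory of noncommutative motives}. J. Noncommut. Geom. {\bf 9} (2015), 851--875.

\bibitem{Tab} G.~Tabuada, {\em Modified mixed realizations, new additive invariants, and periods of dg categories}. arXiv preprint, March 2016.

\bibitem{Gysin} G.~Tabuada and M.~Van den Bergh, {\em The Gysin triangle via localization and $\bbA^1$-homotopy invariance}. Trans. Amer. Math. Soc. {\bf 370} (2018), 421--446; arXiv:1510.04677.

\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, {\em Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Progr. Math. {\bf 88}, Birkh\"auser, 1990, 247--435.

\bibitem{TV} B.~To\"en and G.~Vezzosi, {\em Trace and K\"unneth formulas for singularity categories and applications}. Compos. Math. {\bf 158} (2022), 483--528.

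\bibitem{Totaro} B.~Totaro, {\em The resolution property for schemes and stacks}. J. Reine Angew. Math. {\bf 577} (2004), 1--22.

\bibitem{Weibel} C.~Weibel, {\em Homotopy algebraic $K$-theory}. Contemp. Math. {\bf 83} (1989), 461--488.

\end{thebibliography}
\end{document}
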